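\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\g}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[Large deviations of Selmer ranks]{On large deviations of $2$-Selmer ranks in families of quadratic twists}
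\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the large deviations of the $2$-Selmer rank, jointly with the number of twisting primes, for elliptic curves with full rational $2$-torsion. For the congruent number curves we show that Heath-Brown's distribution is valid for ranks up to $(\sqrt{2/\log 2}-o(1))\sqrt{\log\log X}$, and that this constant is optimal.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1994 Heath-Brown \cite{HB2} found the distribution of the $2$-Selmer ranks of the congruent number curves $y^2=x^3-d^2x$. Swinnerton-Dyer \cite{SD} obtained the same distribution in 2008 for a general curve with full rational $2$-torsion, ordering the twists by their number of prime factors, and Kane \cite{Kane} passed to the natural ordering in 2013. Poonen--Rains \cite{PR} explained the distribution by a model of random isotropic subspaces, and Smith \cite{Smith1,Smith2} extended it to most other twist families and to higher Selmer groups.

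The setting is as follows. Fix distinct integers $c_1,c_2,c_3$ and let
$$E_d:\ y^2=(x-dc_1)(x-dc_2)(x-dc_3),\qquad s(d):=\dim_{\F_2}\Sel_2(E_d)-2,$$
so that $\rank E_d(\Q)\leq s(d)$. Put
$$\Delta_i:=\prod_{j\neq i}(c_i-c_j),\qquad F:=\Q(\sqrt{\Delta_1},\sqrt{\Delta_2},\sqrt{\Delta_3}).$$
Let $N$ be $8$ times the product of the odd primes dividing $\Delta_1\Delta_2\Delta_3$, and fix $b$ coprime to $N$. We write $\P_X$ for the uniform measure on the positive square-free $d\leq X$ with $d\equiv b \pmod N$. For these $d$ the parity $\nu$ of $s(d)$ is constant. Under the condition of Swinnerton-Dyer and Kane, namely that
\begin{equation}\label{eq:kane}
\text{none of }\Delta_1,\Delta_2,\Delta_3\text{ is a square,}
\end{equation}
the law in question states that for each fixed $r\equiv\nu \pmod 2$,
\begin{equation}\label{eq:law}
\P_X[s(d)=r]\sim \pi_r:=\prod_{j\geq1}(1+2^{-j})^{-1}\prod_{j=1}^r\frac{2}{2^j-1}\qquad (X\to\infty).
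\end{equation}

This leaves open how often the Selmer rank is large, that is, whether \eqref{eq:law} persists when $r$ grows with $X$. Since $\pi_r\asymp 2^{-r(r-1)/2}$, the known error terms say little. Those of Kane and Smith save at most a power of $\log\log X$, and Heath-Brown's saving in the $k$-th moment is at most $(\log X)^{4^{-k}}$. We know of no result in the literature that goes beyond $r=O(\log\log\log X)$.

We prove \eqref{eq:law} in a much longer range, which is the exact one for the congruent number curves. Throughout, $L:=\log\log X$.

\begin{theorem}\label{thm:law}
Assume \eqref{eq:kane}.
\begin{enumerate}
\item[(i)] Fix $0<\rho<\sqrt{2/\log 2}$. Then \eqref{eq:law} holds uniformly for $0\leq r\leq\rho\sqrt L$ with $r\equiv\nu\pmod 2$.
\item[(ii)] Suppose that $[F:\Q]=4$, as is the case for the congruent number curves, and fix $\rho>\sqrt{2/\log2}$. Then there is $c>0$ such that for every large $X$ some $r\leq\rho\sqrt L$ satisfies $\P_X[s(d)=r]\geq(\log X)^c\pi_r$.
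\end{enumerate}
\end{theorem}

The next result describes what replaces \eqref{eq:law}, and it does not need \eqref{eq:kane}. Define
$$\psi(\kappa,\rho):=\begin{cases}
\min\{\rho^2/2,\ 3\kappa+\rho^2/8\}&\text{if }[F:\Q]=8,\\
\min\{\rho^2/2,\ \kappa+\rho^2/4,\ 2\kappa+\rho^2/8\}&\text{if }[F:\Q]=4\text{ and \eqref{eq:kane} holds},\\
\min\{3\rho^2/8,\ 2\kappa+\rho^2/8\}&\text{if }[F:\Q]=4\text{ and \eqref{eq:kane} fails},\\
\min\{\rho^2/4,\ \kappa+\rho^2/8\}&\text{if }[F:\Q]=2,
\end{cases}$$
and let
$$I(\kappa,\rho):=\kappa\log\kappa-\kappa+1+\psi(\kappa,\rho)\log2,\qquad J(\rho):=\min_{\kappa>0}I(\kappa,\rho).$$
As usual, $\omega(d)$ is the number of prime factors of $d$.

\begin{theorem}\label{thm:ldp}
Fix $0<\kappa_1<\kappa_2$ and $\rho>0$. As $X\to\infty$ we have
$$\P_X\big[\kappa_1L\leq\omega(d)\leq\kappa_2L,\ s(d)\geq\rho\sqrt L\,\big]=(\log X)^{-\min_{\kappa_1\leq\kappa\leq\kappa_2}I(\kappa,\rho)+o(1)}.$$
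\end{theorem}

\begin{theorem}\label{thm:tail}
For fixed $\rho>0$ we have
\begin{equation}\label{eq:tail}
(\log X)^{-J(\rho)+o(1)}\leq\P_X\big[s(d)\geq\rho\sqrt L\,\big]\leq(\log X)^{-\min\{J(\rho),1\}+o(1)}.
\end{equation}
If \eqref{eq:kane} holds then, for fixed $\eta>0$ and uniformly in $r\geq0$,
\begin{equation}\label{eq:rank}
\P_X[\rank E_d(\Q)\geq r]\ll 2^{-r(r-1)/2}+(\log X)^{-1+\eta}.
\end{equation}
\end{theorem}

\subsection{Connection to random matrices}
Up to a bounded error, $s(d)$ is the corank of a matrix made of $2\times2$ blocks. The blocks off the diagonal are scalars, given by Legendre symbols between the primes dividing $d$. The diagonal block at $p$ is a scalar plus a matrix that depends only on $p$ modulo $N$. Suppose that the residue classes which occur often among these primes give matrices generating an algebra $\cA\subset M_2(\F_2)$. We shall see that the tail of the corank at $r$ is then governed by
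$$2^{-(\dim\cA)\,r^2/8}.$$
The case $\cA=M_2(\F_2)$ corresponds to \eqref{eq:law}. Confining the primes to a smaller algebra costs a power of $\log X$, and this pays off once $r$ is a large enough multiple of $\sqrt L$. For the congruent number curves, the three terms in $\psi$ are attained when the primes are unrestricted, when they are $1$ modulo $4$, and when they are $1$ modulo $8$.

\begin{remark}
The function $\psi$ is not convex in $\rho$, so it cannot be recovered from the moments of $2^{s(d)}$ by a Legendre transform. We therefore take moments only after conditioning on the residue classes of the primes. The main step is Lemma \ref{lem:moments}. It estimates the conditional moments uniformly in their order, with no information on the Legendre symbols between small primes.
\end{remark}

\begin{remark}
The linear system describing the Selmer group goes back to Monsky's appendix to \cite{HB2} and to \cite{SD,Kane}. Our passage to random symbols follows Kane \cite{Kane} and Smith \cite{Smith1}. Wood \cite{Wood} computed moments of fixed order for random symmetric matrices, and Koymans--Pagano \cite{KP} gave convergence rates for random R\'edei matrices. The distribution for fixed $r$ when \eqref{eq:kane} fails was studied by Pan--Tian \cite{PT}. We control the number of small primes by an exponential Chebyshev inequality, as is done by Mehrdad--Zhu \cite{MZ} and Park--Sofos \cite[Lemma 3.1]{PS}.
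\end{remark}

\begin{remark}
We do not determine the probability in \eqref{eq:tail} when $J(\rho)>1$, nor the exact range of \eqref{eq:law} when $[F:\Q]=8$. The obstacle is the twists with $o(L)$ prime factors. Remark \ref{rem:barrier} shows that an upper bound $(\log X)^{-1-c}$ in \eqref{eq:tail}, for a single $\rho$ and some $c>0$, would imply $\rank E_d(\Q)\ll\sqrt{\log d}$ for all square-free $d>1$ coprime to $N$.
\end{remark}

\section{Prerequisites}
Implied constants may depend on $c_1,c_2,c_3$ and on parameters described as fixed.

\subsection{Algebraic prerequisites}
Let $V=\F_2^2$, with its non-zero alternating form $\langle\,,\rangle$. The adjoint of $\sigma\in\End V$ is $\bar\sigma=\sigma+\tr\sigma$. We write square classes, Hilbert symbols and Legendre symbols $[q/p]$ additively, and we identify $V\otimes K^\times/K^{\times2}$ with the group of pairs of square classes of a field $K$.

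Let $\Sigma$ consist of $\infty$ and the primes dividing $N$. Let $Q$ be the group of $\Sigma$-units modulo squares, and let $G=(\Z/N\Z)^\times$. For $q\in Q$ and $p\nmid N$, the symbol $[q/p]$ depends only on the class $g\in G$ of $p$. We denote it by $\chi_g(q)$ and extend $\chi_g$ to a map $V\otimes Q\to V$. Put
$$\eps_g:=\chi_g(-1),\qquad \sigma_g:=\begin{pmatrix}\chi_g(c_2-c_1)&\chi_g(\Delta_1)\\ \chi_g(\Delta_2)&\chi_g(c_1-c_2)\end{pmatrix}.$$
Then $\tr\sigma_g=\eps_g$, and $g\mapsto\sigma_g$ is a homomorphism onto an additive group $\Gamma\subset\End V$.

We use complete $2$-descent \cite[Proposition X.1.4]{Sil}, with Kummer map $(x,y)\mapsto(x-dc_1,x-dc_2)$. The $2$-torsion points map to the classes $\tau(v)=\gamma(v)+v\otimes d$ for $v\in V$, where $\gamma:V\to V\otimes Q$ is the linear map with
$$\gamma(1,0)=(c_2-c_1,\Delta_2),\qquad\gamma(0,1)=(\Delta_1,c_1-c_2).$$
Thus $\chi_g(\gamma(v))=\sigma_gv$. Considering signs and valuations gives
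$$\prod_{w\in\Sigma}\Q_w^\times/\Q_w^{\times2}=Q\oplus G/G^2,$$
and both summands have order $2^{\#\Sigma}$. Let $\Lambda\subset V\otimes(Q\oplus G/G^2)$ be the product of the local Kummer images over $w\in\Sigma$. It is the same for all positive $d\equiv b\pmod N$. The group $E_d(\Q_w)/2E_d(\Q_w)$ has order $2$, $8$ or $4$ according as $w$ is $\infty$, $2$ or odd. Hence
\begin{equation}\label{eq:Lambda}
\#\Lambda=4^{\#\Sigma}=\#(V\otimes G/G^2).
\end{equation}

\begin{definition}
A \emph{configuration} $(\g,a)$ consists of $g_1,\dots,g_t\in G$ with product $b$, together with $a_{ij}\in\F_2$ for $i\neq j$ satisfying $a_{ij}+a_{ji}=\eps_i\eps_j$. Here $\eps_i=\eps_{g_i}$, and likewise $\sigma_i=\sigma_{g_i}$. For $\xi=(\xi_0;v_1,\dots,v_t)\in(V\otimes Q)\oplus V^t$ put
$$\loc\xi:=\xi_0+\sum_iv_i\otimes g_i,\qquad \cE_i(\xi):=\chi_{g_i}(\xi_0)+\sigma_iv_i+\sum_{j\neq i}a_{ij}(v_i+v_j).$$
Let $\Sel(\g,a)$ be the space of $\xi$ with $\loc\xi\in\Lambda$ and $\cE_i(\xi)=0$ for all $i$, and let $s(\g,a):=\dim\Sel(\g,a)-2$. The \emph{torsion elements} are $\tau(v)=(\gamma(v);v,\dots,v)$.
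\end{definition}

A square-free $d=p_1\cdots p_t\equiv b\pmod N$ with $p_1<\dots<p_t$ has the configuration $g_i=p_i\bmod N$, $a_{ij}=[p_j/p_i]$. By Dirichlet's theorem, every configuration arises in this way.

\begin{lemma}\label{lem:descent}
If $d$ has configuration $(\g,a)$ then $\Sel_2(E_d)\cong\Sel(\g,a)$. The parity $\nu$ of $s(\g,a)$ is the same for all configurations.
\end{lemma}
\begin{proof}
Identify $\xi$ with $\xi_0+\sum_iv_i\otimes p_i$. These are the classes unramified outside $\Sigma$ and the $p_i$. The Kummer image at $p_i$ has order $4$, so it consists of the $\tau(v)$, which have distinct valuations. The condition at $p_i$ is therefore that the pair of units
$$\xi+\tau(v_i)=\xi_0+\gamma(v_i)+\sum_{j\neq i}(v_i+v_j)\otimes p_j$$
be a pair of squares, which says that $\cE_i(\xi)=0$.

By Kramer's congruence \cite[Theorem 2.7]{MR}, the difference $s(d)-s(1)$ is congruent modulo $2$ to the sum over all places $w$ of the dimension of $E_1(\Q_w)$ modulo norms from $\Q_w(\sqrt d)$. For $w\in\Sigma$ this dimension depends only on $b$. It is $2$ for $w\mid d$, and it is $0$ at the other places.
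\end{proof}

The next lemma is an explicit case of the reciprocity law for the quadratic form of \cite{PR}.

\begin{lemma}\label{lem:rec}
If $\loc\xi\in\Lambda$ then $\sum_i\langle v_i,\cE_i(\xi)\rangle=0$ and $\sum_i\cE_i(\xi)=0$.
\end{lemma}
\begin{proof}
Choose $d$ with the given configuration. Let $\lambda_1=c_2-c_3$, $\lambda_2=c_3-c_1$ and $\lambda_3=c_1-c_2$. For a place $w$ define, with the Hilbert symbol,
$$q_w(\alpha_1,\alpha_2):=(-\lambda_1\lambda_3\alpha_2,\,-\lambda_2\lambda_3\alpha_1)_w.$$
Every class in the local Kummer image comes from a point with $\alpha_i=x-dc_i\neq0$ for all $i$. Then $\sum\lambda_i\alpha_i=0$ and $\alpha_1\alpha_2\alpha_3$ is a square, so the relation $(u,1-u)_w=0$ gives $q_w(\alpha_1,\alpha_2)=0$. In particular $q_w(1,1)=0$, and $q_w$ is a quadratic form with polar form $(\alpha_2,\alpha_1')_w+(\alpha_2',\alpha_1)_w$. For $w\notin\Sigma$ it vanishes on pairs of units.

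Writing $\xi=(\xi+\tau(v_i))+\tau(v_i)$ gives $q_{p_i}(\xi)=\langle v_i,\cE_i(\xi)\rangle$, while $q_w(\xi)=0$ at all other places. Hilbert reciprocity yields the first identity. Applying it to $\xi+\tau(v)$ for each $v\in V$ yields the second.
\end{proof}

By an \emph{algebra} we mean a subalgebra $\cA\subset\End V$ containing the scalars. Up to conjugacy there are six: the scalars, $\F_4$, the diagonal matrices, $\F_2[\mathsf n]$ with $\mathsf n\neq0$ nilpotent, the stabiliser of a line, and $\End V$. Each is stable under $\sigma\mapsto\bar\sigma$. Let $\iota(\cA):=[\Gamma:\Gamma\cap\cA]$, which is also the index in $G$ of $G_\cA:=\{g:\sigma_g\in\cA\}$.

\begin{lemma}\label{lem:alg}
We have
\begin{align}
I(\kappa,\rho)&=\min_\cA\Big\{\kappa\log(\kappa\,\iota(\cA))-\kappa+1+\frac{\dim\cA}{8}\rho^2\log2\Big\},\label{eq:I}\\
J(\rho)&=\min_\cA\Big\{1-\frac1{\iota(\cA)}+\frac{\dim\cA}{8}\rho^2\log2\Big\},\label{eq:J}
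\end{align}
and the minimum defining $J$ is attained with $1/8\leq\kappa\leq1$. If \eqref{eq:kane} holds then $\Gamma$ generates $\End V$, and $1/\iota(\cA)\leq(\dim\cA)/4$ for every $\cA$.
\end{lemma}
\begin{proof}
Since $-\Delta_1\Delta_2\Delta_3$ is a square, $F=\Q(\sqrt{-1},\sqrt{\Delta_1},\sqrt{\Delta_2})$. Write $[F:\Q]=2^f$. A matrix is determined modulo scalars by its trace and its off-diagonal entries, so $\Gamma':=\Gamma+\F_2$ has dimension $f+1$. Hence $\iota(\cA)\geq2^{f+1-\dim\cA}$, with equality if $\cA\subset\Gamma'$.

Suppose that $\Gamma'$ is an algebra. The expression $(f+1-e)\kappa+e\rho^2/8$ is linear in $e$, so the minimum in \eqref{eq:I} is attained at $\F_2$ or at $\Gamma'$. This covers $f=1$ and $f=3$. For the three non-zero $v\in V$, the values $\langle v,\sigma_gv\rangle$ are the $\chi_g(\Delta_i)$. Thus $\Gamma$ stabilises a line exactly when \eqref{eq:kane} fails, and if $f=2$ this is exactly when $\Gamma'$ is an algebra.

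In the remaining case, $f=2$ and \eqref{eq:kane} holds. Then every proper algebra has $\iota\geq2$, the algebra generated by one non-scalar element of $\Gamma$ has $\iota=2$, and $\iota(\F_2)=4$. This proves \eqref{eq:I}, and taking $\kappa=1/\iota(\cA)$ gives \eqref{eq:J}.

Finally, two of the $\Delta_i$ are positive, so \eqref{eq:kane} forces $f\geq2$. The last assertions follow from the values of $\iota$ just found.
\end{proof}

Let $k\geq1$ and $H:=V^k$. An alternating form $B$ on an $\cA$-submodule $Y\subset H$ is called \emph{hermitian} if $B(\sigma y,y')=B(y,\bar\sigma y')$ for all $\sigma\in\cA$ and $y,y'\in Y$. It suffices to check this for generators of $\cA$. Only the scalars commute with $\End V$. So for $\cA=\End V$ the hermitian forms on $H$ are the $2^{k(k+1)/2}$ forms
\begin{equation}\label{eq:herm}
B(y,y')=\sum_{l,m\leq k}b_{lm}\langle y^{(l)},y'^{(m)}\rangle,\qquad b_{lm}=b_{ml}\in\F_2.
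\end{equation}

\begin{lemma}\label{lem:count}
Let $e=\dim\cA$. The number of pairs $(Y,B)$, where $Y\subset H$ is an $\cA$-submodule and $B$ is a hermitian form on $Y$, is at most $2^{2k^2/e+O(k)}$.
\end{lemma}
\begin{proof}
The space $\F_q^k$ has at most $4q^{m(k-m)}$ subspaces of dimension $m$. In each case we give the binary logarithm of the count up to $O(k)$, with the contribution of $B$ last. Below $W,W'\subset\F_2^k$ have dimensions $m,m'$, and $V=\ell\oplus\ell'$ is a sum of two lines.

\emph{Scalars.} With $n=\dim Y$ we get $n(2k-n)+n^2/2\leq2k^2$.

\emph{The field $\F_4$.} If $Y$ has $\F_4$-basis $y_1,\dots,y_m$, then $B$ is determined by the values $B(y_i,\sigma y_j)$ with $i\leq j$. We get $2m(k-m)+m^2\leq k^2$.

\emph{Diagonal matrices.} Here $Y=(\ell\otimes W)\oplus(\ell'\otimes W')$. Both summands are isotropic, because $\bar\sigma\sigma=0$ when $\sigma$ has rank one. We get
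$$m(k-m)+m'(k-m')+mm'\leq k(m+m')-(m+m')^2/4\leq k^2.$$

\emph{The algebra $\F_2[\mathsf n]$.} Let $\ell'=\ker\mathsf n$, and write $\mathsf nY=\ell'\otimes W$ and $Y\cap\ker\mathsf n=\ell'\otimes W'$. Then $W\subset W'$, and $Y$ is determined by these spaces and a linear map $W\to\F_2^k/W'$. This contributes $m'(k-m')+m(k-m)$. The module $Y$ is generated by elements $y_1,\dots,y_m$ and by $m'-m$ elements $z_i$ killed by $\mathsf n$. The form $B$ is determined by the array $B(y_i,z_j)$ and the symmetric arrays $B(y_i,y_j)$, $B(y_i,\mathsf ny_j)$, $B(z_i,z_j)$. We get
$$m'(k-m')+m(k-m)+(m^2+m'^2)/2\leq k^2.$$

\emph{The stabiliser of $\ell'$.} Both of the preceding descriptions apply. Thus $Y=(\ell\otimes W)\oplus(\ell'\otimes W')$ with $W\subset W'$, and $B$ is a pairing on $W\times W'$ that is symmetric on $W\times W$. We get
$$m'(k-m')+m(m'-m)+(mm'-m^2/2)\leq km'-m'^2/3\leq2k^2/3.$$

\emph{The full algebra.} Here $Y=V\otimes W$, and \eqref{eq:herm} gives $m(k-m)+m^2/2\leq k^2/2$.
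\end{proof}

\subsection{Analytic prerequisites}
The first estimate is a case of \cite[Theorem 01]{HT}, and the second follows from \cite[Lemma 4]{HB1}.

\begin{lemma}\label{lem:HT}
Let $f\geq0$ be multiplicative and supported on square-free integers, with $f(p)\leq w$ for all $p$. Then $\sum_{d\leq X}f(d)\ll_w X(\log X)^{-1}\exp(\sum_{p\leq X}f(p)/p)$.
\end{lemma}

\begin{lemma}[Heath-Brown]\label{lem:bilinear}
If $\alpha_m,\beta_n$ are bounded by $1$ and supported on odd square-free integers, then
$$\sum_{y<m\leq2y}\ \sum_{y'<n\leq2y'}\alpha_m\beta_n\Big(\frac mn\Big)\ll yy'\min\{y,y'\}^{-1/32}.$$
\end{lemma}

\begin{lemma}\label{lem:pnt}
Fix $\delta,A>0$. For large $X$ and all $y\geq\exp((\log X)^\delta)$ we have
$$\sum_{p\leq y}\chi(p)\ll y\exp(-(\log X)^{\delta/3})$$
for every non-principal $\chi$ of modulus at most $\exp(L^6)$, except possibly for those induced by one primitive character $\chi^*$. If $\chi^*$ exists, it depends only on $X$ and its conductor exceeds $(\log X)^A$.
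\end{lemma}
\begin{proof}
We use \cite[Chapters 14, 20, 21]{Dav}. The sum is $O(y^\beta+y\exp(-c\sqrt{\log y}))$, where $\beta$ is the exceptional zero of $\chi$, if there is one. By Page's theorem, $\beta\leq1-cL^{-6}$ unless $\chi$ is induced by one particular primitive character. If that character has conductor at most $(\log X)^A$, then Siegel's theorem gives $1-\beta\gg(\log X)^{-\delta/2}$, which also suffices.
\end{proof}

\subsection{Probabilistic prerequisites}
We need two facts about a uniformly random point $y$ of a finite affine space over $\F_2$. If $q$ is a polynomial of degree at most $2$ whose polar form has rank $R$, then
\begin{equation}\label{eq:gauss}
|\E(-1)^{q(y)}|\leq2^{-R/2},
\end{equation}
as one sees by squaring. Secondly, Warning's theorem \cite{War} states that if polynomials with degrees summing to $D$ have a common zero, then $y$ is a common zero with probability at least $2^{-D}$.

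Let $\Inj(k,n):=\prod_{0\leq j<k}(2^n-2^j)$ be the number of linearly independent $k$-tuples in $\F_2^n$. The next lemma is a uniform version of Heath-Brown's passage from moments to probabilities \cite{HB2}.

\begin{lemma}\label{lem:tilt}
Let $s_n$ be random variables in $\Z_{\geq0}$, and let $r_n\geq0$ be integers with $s_n\equiv r_n\pmod2$. Suppose that for each fixed $i\geq0$ we have $\E\Inj(k,s_n)\sim2^{k(k+1)/2}$ as $n\to\infty$, where $k=r_n+i$. Then $\P[s_n=r_n]\sim\pi_{r_n}$.
\end{lemma}
\begin{proof}
Euler's identity $\sum_mx^m/\prod_{j\leq m}(2^j-1)=\prod_{j\geq1}(1+x2^{-j})$ shows that $\pi$ has mass $1$ on each parity class, and that
$$M_i:=\sum_{m\text{ even}}\pi_m2^{mi}=\prod_{j=1}^i(1+2^j).$$
Since $\pi_m\Inj(i,m)=2^{i(i+1)/2}\pi_{m-i}$, we also have $\sum_{m\text{ even}}\pi_m\Inj(i,m)=2^{i(i+1)/2}$.

Write $r=r_n$, and define a measure on the even integers $m\geq0$ by
$$\mu_n(m):=2^{-r(r+1)/2}\Inj(r,r+m)\,\P[s_n=r+m].$$
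The identity $\Inj(r+i,r+m)=2^{ri}\Inj(r,r+m)\Inj(i,m)$ gives $\sum_m\mu_n(m)\Inj(i,m)\to2^{i(i+1)/2}$. Taking linear combinations, $\sum_m\mu_n(m)2^{mi}\to M_i$ for every $i$. By uniform integrability, every subsequential limit $\mu$ has the moments $M_i$.

The function $\Phi(x)=\prod_{j\geq1}(1-x4^{-j})=\sum_i\phi_ix^i$ vanishes at $2^m$ for even $m>0$, and $\phi_i\ll2^{-i(i+1)}$. Absolute convergence gives $\mu(0)\Phi(1)=\sum_i\phi_iM_i=\pi_0\Phi(1)$. Hence $\mu_n(0)\to\pi_0$, which is the claim.
\end{proof}

\section{Passing to random symbols}

Given a configuration and a set $S\subset\{1,\dots,t\}$, the \emph{model frozen on $S$} is the following random configuration. We keep $\g$ and the $a_{ij}$ with $i,j\in S$. For all other pairs $i<j$ we choose $a_{ij}$ independently and uniformly, which also determines $a_{ji}$.

Fix $0<\delta<1$ and put $z:=\exp((\log X)^\delta)$. Let $t_0(d)$ be the number of primes $p\leq z$ dividing $d$. For $g\in G$, let $t_g(d)$ be the number of primes $p>z$ in the class $g$ dividing $d$. We write $\P^d$ for the model obtained from the configuration of $d$ by freezing the first $t_0(d)$ indices, and $\E_X$ for the mean under $\P_X$.

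\begin{lemma}[Small primes]\label{lem:trunc}
For bounded positive weights $w_0$ and $(w_g)_{g\in G}$, where the $w_g$ have average $\bar w$, we have
\begin{equation}\label{eq:expmom}
\E_X\Big[w_0^{t_0}\prod_gw_g^{t_g}\Big]\ll(\log X)^{\delta w_0+\bar w-1}.
\end{equation}
In particular, for fixed $\theta,K>0$,
$$\P_X[t_0>\theta L]\ll(\log X)^{1-\theta\log(1/\delta)},\qquad\P_X[\omega>KL]\ll(\log X)^{3-K\log2}.$$
\end{lemma}
\begin{proof}
Lemma \ref{lem:HT} and Mertens' theorem in progressions give \eqref{eq:expmom}. Now apply Markov's inequality, first with $w_0=1/\delta$ and all $w_g=1$, and then with all weights equal to $2$.
\end{proof}

\begin{lemma}[Comparison with the model]\label{lem:transfer}
Fix $A,K>0$. Uniformly over all sets $\mathcal F$ of triples $(t_0,\g,a)$ with $t\leq KL$, we have
$$\P_X[\mathcal F]=\E_X\big[\P^d[\mathcal F]\big]+O((\log X)^{-A}).$$
\end{lemma}
\begin{proof}
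Put $z_0=\exp(L^4)$ and $h=(\log X)^{-A-1}$. Divide $(z_0,X]$ into \emph{cells} $(y,y']$ with $1+h\leq y'/y\leq1+3h$, in such a way that $z$ is an endpoint. Let each prime up to $z_0$ be a cell on its own. A \emph{box} is specified by cells $C_1<\dots<C_t$ with $t\leq KL$ and $\prod_i\max C_i\leq X$, together with classes $g_i\in G$ of product $b$. It consists of the integers $p_1\cdots p_t$ with $p_i\in C_i$ prime and in the class $g_i$.

An integer $d\leq X$ in our family with $\omega(d)\leq KL$ lies in a box, unless it has two prime factors in one cell or exceeds $X(1+3h)^{-KL}$. Each possibility accounts for $O(hLX)$ integers. If the character $\chi^*$ of Lemma \ref{lem:pnt} exists, let $q^*$ be the part of its conductor that is coprime to $N$. If $q^*\geq(\log X)^A/N$, we discard the boxes all of whose elements are divisible by $q^*$. Altogether we have removed $O(X(\log X)^{-A})$ integers.

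Define the \emph{volume} of a box to be $\prod_i\#(C_i\cap\Z)$. The volumes of all boxes add up to at most
$$\sum_{t\leq KL}(\#G)^t\,\#\{n_1,\dots,n_t:n_1\cdots n_t\leq X\}\leq X\exp(O(L^2)).$$
On each box $t_0$ and $\g$ are constant. Expand the indicator function of $\mathcal F$ in the characters
$$\chi_{\mathcal J}(d)=\prod_{(i,j)\in\mathcal J}\Big(\frac{p_i}{p_j}\Big),$$
where $\mathcal J$ runs over the sets of pairs $i<j$. There are $\exp(O(L^2))$ terms, with coefficients bounded by $1$. The terms in which all pairs have $j\leq t_0$ add up to $\P^d[\mathcal F]$. It therefore suffices to show that every other $\chi_{\mathcal J}$ has sum $O(\exp(-L^3))$ times the volume on each remaining box.

Suppose that $\mathcal J$ contains a pair $(i,j)$ with $C_i\subset(z_0,X]$. Fix all primes other than $p_i$ and $p_j$, and apply Lemma \ref{lem:bilinear}. This bounds the sum by $O(h^{-2}z_0^{-1/32})$ times the volume.

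Otherwise, take an index $j>t_0$ that occurs in $\mathcal J$, and fix all primes other than $p_j$. The character depends on $p_j$ through $(q/p_j)$, where $q>1$ is a product of at most $KL$ primes up to $z_0$ and divides every element of the box. Detect the class of $p_j$ by characters modulo $N$. This produces characters modulo $qN$ whose conductors are multiples of $q$. None is induced by $\chi^*$, since the box would then have been discarded. Lemma \ref{lem:pnt} bounds the sum by $O(h^{-1}\exp(-(\log X)^{\delta/3}))$ times the volume.
\end{proof}

\section{Large deviations in the model}
In the next two lemmas, $\P$ and $\E$ refer to a model frozen on $S$. We write $U$ for the complement of $S$, and $s$ for $s(\g,a)$.

\begin{lemma}[Uniform moments]\label{lem:moments}
There is a constant $C\geq2$, depending only on $c_1,c_2,c_3$, with the following property. Let $T\subset G$ be non-empty, and suppose that each $g\in T$ equals $g_i$ for at least $u$ indices $i\in U$. Let $e$ be the dimension of the algebra $\cA$ generated by the $\sigma_g$ with $g\in T$. If $k\geq1$ and $u\geq C(\#S+k)$, then
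\begin{equation}\label{eq:mom1}
\E\,2^{ks}\leq2^{2k^2/e+O(k)}.
\end{equation}
If moreover $T=G$ and $e=4$, then
\begin{equation}\label{eq:mom2}
\E\Inj(k,s)=2^{k(k+1)/2}(1+O(2^{-u/8})).
\end{equation}
\end{lemma}
\begin{proof}
Write a $k$-tuple of vectors $\xi$ as $x=(x_0;x_1,\dots,x_t)$, with $x_0\in H\otimes Q$ and $x_i\in H$. Let $p(x)$ be the probability that $\cE_i(x)=0$ for all $i$. Fix $i_0\in U$ and put
$$x^*=x_{i_0},\qquad y_i=x_i+x^*,\qquad f_i=\chi_{g_i}(x_0)+\sigma_ix_i.$$
Let $Y=Y(x)$ be the span of all the $y_i$, and let $Z=Z(x)$ be the span of those with $i\in U$. Write $n=\dim Y$ and $h=\dim Y/Z$.

\emph{Step 1: a single tuple.} If $p(x)\neq0$ then $f_i\in Y$ for all $i$, and we assume this. The vector $(\cE_i(x))_i$ is then uniformly distributed on a coset of a subspace $R\subset Y^t$. Here $R$ is spanned by the vectors with $y_i+y_j$ in positions $i$ and $j$ and zero elsewhere, where $\{i,j\}$ meets $U$.

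Write an element of $(Y^*)^t$ as $(\phi+\phi_i)_i$ with $\phi_{i_0}=0$. It annihilates $R$ exactly when $\phi_i(y_i)=0$ for all $i$ and $\phi_i(y_j)=\phi_j(y_i)$ for all pairs meeting $U$. These conditions hold for $\phi_i=B(y_i,\cdot)$, where $B$ is any alternating form on $Y$.

Choose a basis of $Z$ among the $y_j$ with $j\in U$, and complete it to a basis of $Y$ with $h$ vectors $y_j$, $j\in S$. Impose the $h\#S$ further conditions that the $\phi_i$ with $i\in S$ vanish on these $h$ vectors. All the $\phi_i$ are then determined by the matrix $(\phi_i(y_j))$ indexed by the basis, and this matrix is alternating. Hence
$$n+\binom n2\leq\dim R^\perp\leq n+\binom n2+h\#S.$$
The quantity
$$q_B(x):=\sum_iB(y_i,\cE_i(x))=\sum_{i\neq i_0}B(y_i,f_i)+\sum_{i<j}\eps_i\eps_jB(y_i,y_j)$$
does not depend on $a$, and it must vanish for all $B$ if $p(x)\neq0$. It follows that
\begin{equation}\label{eq:px}
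p(x)\leq2^{-n(t-1)+h\#S}\sum_B(-1)^{q_B(x)},
\end{equation}
with equality if $h=0$ and $\sum_i\cE_i(x)=0$. The sum over $B$ is always non-negative.

\emph{Step 2: summing over tuples.} Fix $x_0$, $x^*$ and subspaces $Z\subset Y\subset H$. For $i\neq i_0$, let $y_i$ run over $Z$ if $i\in U$ and over $Y$ if $i\in S$, subject only to $f_i\in Y$. Put
$$\Theta(x_0,x^*,Y,Z,B):=2^{-n(t-1)+h\#S}\sum_{(y_i)}(-1)^{q_B(x)}.$$
By non-negativity, the sum of $p(x)$ over the tuples with $Y(x)=Y$ and $Z(x)=Z$ is at most $\sum_{x_0,x^*,B}\Theta$.

If $i\in U$ and $g_i=g$, then the range of $y_i$ is empty or a coset of $Z_g:=\{y\in Z:\sigma_gy\in Y\}$. On $Z_g$ we have the symmetric form
$$B_g(y,y'):=B(\sigma_gy,y')+B(y,\bar\sigma_gy').$$
Define the \emph{defect} of $(Y,Z,B)$ to be
$$D:=\sum_{g\in T}\big(\dim Y/Z_g+\rank B_g\big),$$
and note that $D\geq h$.

For each $g\in T$ select $u-1$ indices $i\in U\setminus\{i_0\}$ with $g_i=g$, and fix the other variables. In the selected variables $q_B$ has degree at most $2$. Since $\tr\sigma_i=\eps_i$, its polar form is
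$$\sum_iB_{g_i}(y_i,y_i')+B\Big(\sum_i\eps_iy_i,\sum_i\eps_iy_i'\Big).$$
This has rank at least $(u-1)\sum_{g\in T}\rank B_g-n$. Using \eqref{eq:gauss} and the sizes of the ranges, we find that
\begin{equation}\label{eq:theta}
|\Theta|\leq2^{k+D(\#S-(u-1)/2)}.
\end{equation}
The same bound holds if an affine function of the $y_i$ is added to $q_B$.

\emph{Step 3: triples with a given defect.} Let $Y_0$ be the intersection of the radicals of the $B_g$ for $g\in T$. It has codimension at most $D$ in $Y$. Put $Y':=\{y\in H:\cA y\subset Y_0\}$. This is an $\cA$-submodule contained in $Z$, and $B$ is hermitian on it.

If $Y_1\subset Y$ has codimension $m$ and $g\in T$, then $\{y\in Y:\sigma_gy\in Y_1\}$ has codimension at most $m+D$. The algebra $\cA$ has a basis of at most four words in the $\sigma_g$, each of length at most three. Thus $\dim Y/Y'\leq16D$. Given $Y'$ and the restriction of $B$ to it, each of $Y$, $Z$ and $B$ can therefore be chosen in at most $2^{32kD}$ ways.

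There are $2^{O(k)}$ pairs $(x_0,x^*)$. So if $C$ is large and $D_0\in\{0,1\}$, Lemma \ref{lem:count} shows that the bounds \eqref{eq:theta} for the triples of defect at least $D_0$ add up to at most
\begin{equation}\label{eq:total}
2^{2k^2/e+O(k)}\sum_{D\geq D_0}2^{D(96k+\#S-(u-1)/2)}\leq2^{2k^2/e+O(k)-D_0u/4}.
\end{equation}
The implied constants here do not depend on $C$. The case $D_0=0$ proves \eqref{eq:mom1}.

\emph{Step 4: the main term.} Let $T=G$ and $e=4$. Then $4^k\,\E\Inj(k,s)$ is the sum of $p(x)$ over the tuples with $\loc x\in\Lambda^k$ that are linearly independent modulo torsion. We call a quantity negligible if it is bounded by \eqref{eq:total} with $D_0=1$.

First take the tuples with $Z(x)\neq H$. Suppose that $Y(x)=Z(x)$ and that this space is a submodule, so that it equals $V\otimes W$ with $W\neq\F_2^k$. Then some non-trivial linear combination $\xi$ of the tuple has all its $v_i$ equal to one vector $v$. If $p(x)\neq0$, then $\chi_g(\xi_0)=\sigma_gv$ for all $g\in G$. Hence $\xi=\tau(v)$, and the tuple is not counted. For any other pair $(Y(x),Z(x))$, every $B$ has positive defect. So the tuples with $Z(x)\neq H$ contribute a negligible amount.

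Tuples with $Z(x)=H$ are automatically independent modulo torsion. If also $\loc x\in\Lambda^k$, then Lemma \ref{lem:rec} gives equality in \eqref{eq:px}. Up to a negligible error, their contribution is
\begin{equation}\label{eq:main}
4^{-k(t-1)}\sum_{\loc x\in\Lambda^k}\ \sum_{B\text{ on }H}(-1)^{q_B(x)}.
\end{equation}
Indeed, the terms with $Z(x)=Z\neq H$ that have been added are non-negative and sum to at most $\sum_{x_0,x^*,B}\Theta(x_0,x^*,H,Z,B)$, in which all defects are positive.

A form $B$ that is not hermitian gives $(H,H,B)$ positive defect. The indicator function of $\loc x\in\Lambda^k$ is an average of additive characters, so by Step 2 these forms contribute a negligible amount to \eqref{eq:main}.

If $B$ is hermitian, then it has the shape \eqref{eq:herm}. Lemma \ref{lem:rec} and the polarisation of its first identity give $q_B(x)=0$ whenever $\loc x\in\Lambda^k$. The map $\loc$ is surjective because $T=G$, so by \eqref{eq:Lambda} there are exactly $4^{kt}$ such $x$. The hermitian forms therefore contribute $4^k2^{k(k+1)/2}$. This proves \eqref{eq:mom2} if $C$ is large enough.
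\end{proof}

Applying Markov's inequality to \eqref{eq:mom1} with $k=\lfloor er/4\rfloor+1$ gives
\begin{equation}\label{eq:modeltail}
\P[s\geq r]\leq2^{-er^2/8+O(r+1)}\qquad\text{whenever }u\geq C(\#S+r+1).
\end{equation}
We next show that the exponent is correct.

\begin{lemma}\label{lem:lower}
Let $\cA$ be an algebra of dimension $e$, and let $m\geq1$. Suppose that $S=\emptyset$, that $g_1,\dots,g_{t-1}\in G_\cA$, and that at least $m+C$ of these classes equal $1$. Then
$$\P[s\geq2m-O(1)]\geq2^{-em^2/2-O(m)}.$$
\end{lemma}
\begin{proof}
Let $M$ be the matrix over $\cA$, indexed by $i,j<t$, with
$$M_{ij}=a_{ij}\quad(i\neq j),\qquad M_{ii}=\sigma_i+\sum_{j\leq t,\,j\neq i}a_{ij}.$$
Taking $\xi_0=0$ and $v_t=0$ shows that $s\geq\dim\ker(M|V^{t-1})-O(1)$. Because of the entries $a_{it}$, the scalars $M_{ii}+\sigma_i$ are uniform, and they are independent of each other and of the off-diagonal entries. Separating $m$ indices with $g_i=1$, we may write
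$$M=\begin{pmatrix}M_0&P\\P^{\mathsf T}&M_1\end{pmatrix}.$$
Here $M_0$ has size $n=t-1-m$, the columns $z_1,\dots,z_m$ of $P$ are uniform in $\F_2^n$, and $M_1$ is a uniform symmetric matrix over $\F_2$. All of these are independent.

Apply \eqref{eq:mom1} with $k=1$ and $T=\{1\}$ to the model without the $m$ separated indices. With probability at least $1/2$, the kernel of $M_0$ on $V^n$ has dimension $O(1)$. Fix such an $M_0$. As a left module $\cA$ embeds in $V^2$, so $M_0\cA^n$ has codimension $O(1)$ in $\cA^n$. Let $\eps\in\F_2^n$ be the column of the $\eps_i$. There are then a subspace $W\subset\F_2^n$ of codimension $O(1)$ and a linear map $w:W\to\cA^n$ with
$$M_0w(z)=z,\qquad\eps^{\mathsf T}w(z)=0\qquad(z\in W).$$

Let $*$ denote transposition combined with $\sigma\mapsto\bar\sigma$. We have $M_0^*=M_0+\eps\eps^{\mathsf T}$. Hence the bilinear map $\Psi(z,z'):=z^{\mathsf T}w(z')\in\cA$ satisfies
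$$\Psi(z,z')=w(z)^*M_0^*w(z')=w(z)^*z'=\overline{\Psi(z',z)}.$$
In particular, if $\Psi(z,z')$ is a scalar then it equals $\Psi(z',z)$.

Reveal $z_1,\dots,z_m$ in turn, and require that $z_j\in W$ and that $\Psi(z_i,z_j)\in\F_2$ for all $i\leq j$. This imposes $(e-1)(j-1)+O(1)$ linear equations and $e-1$ quadratic equations on $z_j$, all satisfied by $z_j=0$. By Warning's theorem, the requirements hold for all $j$ with probability at least $2^{-(e-1)m^2/2-O(m)}$.

With a further probability $2^{-m(m+1)/2}$ we have $M_1=(\Psi(z_i,z_j))_{i,j}$. The kernel of $M$ then contains all the vectors $(\sum_jw(z_j)v_j,\,v_1,\dots,v_m)$ with $v_j\in V$, so its dimension is at least $2m$.
\end{proof}

The upper bounds in all three theorems use the same parameters. Fix $A\geq2$ and a small $\eta>0$, and put $\eta':=\eta\log(1/\eta)$ and $\theta:=\eta/(2C)$. Call $d$ \emph{regular} if $t_0(d)\leq\theta L$ and $\omega(d)\leq KL$. By Lemma \ref{lem:trunc}, we can fix $\delta\leq\eta$ and $K$ so that the other $d$ have probability $O((\log X)^{-A})$. Let
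$$T(d):=\{g\in G:t_g(d)\geq\eta L\}.$$
For $T\subset G$ put $\beta_T:=\#T/\#G$. If $T\neq\emptyset$, let $\cA_T$ be the algebra generated by the $\sigma_g$ with $g\in T$, and let $e_T$ be its dimension. Then $\beta_T\leq1/\iota(\cA_T)$. We also put $e_\emptyset:=0$. By \eqref{eq:modeltail}, for regular $d$ with $T(d)=T$ and for $r=O(\sqrt L)$ we have
\begin{equation}\label{eq:condtail}
\P^d[s\geq r]\leq2^{-e_Tr^2/8}(\log X)^{o(1)}.
\end{equation}
In \eqref{eq:expmom} take $w_g=\eta$ for $g\notin T$ and all other weights equal to $1$. Markov's inequality gives
\begin{equation}\label{eq:types}
\P_X[T(d)=T]\ll(\log X)^{\beta_T-1+O(\eta')}.
\end{equation}
Constants implied in exponents do not depend on $\eta$.

\subsection*{Proof of Theorem \ref{thm:ldp}}
Take $A$ larger than every value of $I(\cdot,\rho)$ on $[\kappa_1,\kappa_2]$. Let $\kappa\in[\kappa_1,\kappa_2]$ be such that $\kappa L$ is an integer. If $\eta$ is small, then a regular $d$ with $\omega(d)=\kappa L$ has $T=T(d)\neq\emptyset$ and $\sum_{g\in T}t_g(d)=(\kappa+O(\eta))L$. Use \eqref{eq:expmom} with $w_0=1$, with $w_g=\kappa/\beta_T$ for $g\in T$, and with $w_g=\eta$ otherwise. We obtain
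$$\P_X[d\text{ regular},\ \omega(d)=\kappa L,\ T(d)=T]\ll(\log X)^{-\kappa\log(\kappa/\beta_T)+\kappa-1+O(\eta')}.$$
By \eqref{eq:I}, the product of this with \eqref{eq:condtail} at $r=\rho\sqrt L$ is at most $(\log X)^{-I(\kappa,\rho)+O(\eta')}$. Sum over $T$ and the $O(L)$ values of $\kappa$, apply Lemma \ref{lem:transfer}, and let $\eta\to0$. This proves the upper bound.

For the lower bound, fix $\kappa\in(\kappa_1,\kappa_2)$, an algebra $\cA$ attaining the minimum in \eqref{eq:I}, and a small $\delta>0$. Let $n=\lfloor\kappa L/\#G_\cA\rfloor$. Consider the integers $d_1$ that are products of $n$ distinct primes in $(z,X^{1/L^2}]$ from each class in $G_\cA$. The reciprocals of the primes in this interval and in a given class add up to $(1-\delta+o(1))L/\#G$. Hence
$$\sum_{d_1}\frac1{d_1}\geq\Big(\frac{((1-\delta+o(1))L/\#G)^n}{n!}\Big)^{\#G_\cA}=(\log X)^{\kappa-\kappa\log(\kappa\iota(\cA))+\kappa\log(1-\delta)+o(1)}.$$
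Since $d_1=X^{o(1)}$, there are $\gg X/(d_1\log X)$ primes $p\in(X/(2d_1),X/d_1]$ with $d_1p\equiv b\pmod N$. Each $d=d_1p$ has $t_0(d)=0$ and $\omega(d)=\kappa L+O(1)$. Lemma \ref{lem:lower}, with $m=\rho\sqrt L/2+O(1)$, gives
$$\P^d[s\geq\rho\sqrt L]\geq(\log X)^{-(\dim\cA)\rho^2(\log2)/8+o(1)}.$$
By Lemma \ref{lem:transfer}, the probability in the theorem is at least $(\log X)^{-I(\kappa,\rho)+\kappa\log(1-\delta)+o(1)}$. It remains to let $\delta\to0$ and to use the continuity of $I$. \qed

\subsection*{Proof of Theorem \ref{thm:law}}
Put $y=\rho^2\log2$. For (i) we have $y<2$ and $\pi_r\geq(\log X)^{-y/2+o(1)}$. So with $A=2$, the irregular $d$ and the error in Lemma \ref{lem:transfer} contribute $o(\pi_r)$.

Let $T\neq G$. By \eqref{eq:condtail} and \eqref{eq:types}, the regular $d$ with $T(d)=T$ contribute at most
\begin{equation}\label{eq:ratio}
\pi_r\,(\log X)^{\beta_T-1+(4-e_T)y/8+O(\eta')}.
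\end{equation}
If $e_T=4$, we use $\beta_T\leq1-1/\#G$. If $e_T\leq3$, then $\beta_T\leq e_T/4$ by Lemma \ref{lem:alg}, so that
$$\beta_T-1+(4-e_T)y/8\leq-(1-e_T/4)(1-y/2)<0.$$
In both cases \eqref{eq:ratio} is $o(\pi_r)$ once $\eta$ is small enough.

By \eqref{eq:types}, the regular $d$ with $T(d)=G$ have probability $1-o(1)$. For these $d$, the estimate \eqref{eq:mom2} holds with $u\geq\eta L$ for all $1\leq k\leq\theta L$. Take any sequence of triples $(X,d,r)$ with $X\to\infty$, with such $d$, and with $r\equiv\nu\pmod2$ in the stated range. Lemmas \ref{lem:descent} and \ref{lem:tilt} give $\P^d[s=r]\sim\pi_r$ along the sequence. The asymptotic is therefore uniform in $d$ and $r$, which proves (i).

For (ii), choose $\rho'<\rho$ with $y':=\rho'^2\log2>2$. Apply Theorem \ref{thm:ldp} to $\rho'$ and to $\rho$, with $[\kappa_1,\kappa_2]=[1/8,1]$. Since $J$ is strictly increasing, subtraction gives
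$$\P_X\big[\rho'\sqrt L\leq s(d)<\rho\sqrt L\,\big]\geq(\log X)^{-J(\rho')+o(1)}.$$
The same lower bound holds for $\P_X[s(d)=r]$ for some $r$ in this range, whereas $\pi_r\leq(\log X)^{-y'/2+o(1)}$. Taking $\cA=\F_2$ in \eqref{eq:J} gives $J(\rho')\leq3/4+y'/8<y'/2$. \qed

\subsection*{Proof of Theorem \ref{thm:tail}}
The lower bound in \eqref{eq:tail} is Theorem \ref{thm:ldp} with $[\kappa_1,\kappa_2]=[1/8,1]$. For the upper bound, take $A=2$ and multiply \eqref{eq:condtail} by \eqref{eq:types}. By \eqref{eq:J}, a non-empty $T$ contributes at most $(\log X)^{-J(\rho)+O(\eta')}$. The empty set contributes at most $(\log X)^{-1+O(\eta')}$. Lemma \ref{lem:transfer} completes the proof of \eqref{eq:tail}.

Now assume \eqref{eq:kane}. Lemma \ref{lem:alg} gives $J(\rho)=y/2$ whenever $y=\rho^2\log2\leq2$. Take $y$ slightly below $2$. Theorem \ref{thm:law}(i) handles the values of $s(d)$ up to $\rho\sqrt L$, and \eqref{eq:tail} handles the larger ones. Since $\rank E_d(\Q)\leq s(d)$, this proves \eqref{eq:rank}. \qed

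\begin{remark}\label{rem:barrier}
Suppose that $s(d_0)/\sqrt{\log d_0}\to\infty$ along a sequence of square-free $d_0$ coprime to $N$. Let $p$ be a prime with $p\equiv1\pmod{d_0}$ and $d_0p\equiv b\pmod N$. The linear systems attached to $d_0$ and $d_0p$ differ in $O(1)$ equations and unknowns, so $s(d_0p)\geq s(d_0)-O(1)$.

Given $\rho>0$, define $X$ by $\rho\sqrt L=s(d_0)/2$. Then $d_0=(\log X)^{o(1)}$, and the Siegel--Walfisz theorem gives
$$\P_X\big[s(d)\geq\rho\sqrt L\,\big]\geq(\log X)^{-1-o(1)}$$
along this sequence of $X$. So the upper bound in \eqref{eq:tail} cannot be replaced by $(\log X)^{-1-c}$ without proving that $s(d)\ll\sqrt{\log d}$.
\end{remark}

\end{document}
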